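# The Dong–Du smoothing theorem by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Du proved that a mild solution $u\in L^{d+2}(\mathbb R^d\times(0,T))$ of the Navier–Stokes equations with data in $L^d$ satisfies $t^{m+n/2}\partial_t^m\nabla^n u\in L^{d+2}$ for all $m,n$. We give a short proof. These weighted derivatives are the derivatives of $u(x+\sqrt t\,\xi,\lambda t)$ with respect to $(\lambda,\xi)$, and one application of the implicit function theorem produces all of them. The argument also gives factorial bounds, and it allows $T=\infty$ with no smallness assumption.

## 1. The theorem

Let $d\ge2$ and $0<T\le\infty$, and put
$$p=d+2,\qquad Q=\mathbb R^d\times(0,T),\qquad X=L^p(Q;\mathbb C^d).$$
We write $\|\cdot\|$ for the norm of $X$ and $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^d)$. Let $\Gamma(x,t)=(4\pi t)^{-d/2}e^{-x\cdot x/(4t)}$ be the heat kernel and $\mathbb P$ the Helmholtz projection. Convolutions are in $x$, and the repeated index $j$ is summed.

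As in [4], a solution of
$$u_t+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u(0)=a$$
in the class $L^{d+2}(Q)$ means a *mild solution*. This is a field $u\in X$ satisfying, almost everywhere,
$$u=U-B(u,u),\tag{1}$$
where
$$U(t)=\Gamma(\cdot,t)*a,\qquad B(v,w)(t)=\int_0^t\partial_j\Gamma(\cdot,t-s)*\mathbb P(v_jw)(s)\,ds .$$
For the equivalence with the weak formulation, see [7].

**Theorem.** *Let $0<T\le\infty$, let $a\in L^d(\mathbb R^d)$ be divergence free, and let $u\in L^{d+2}(Q)$ be a mild solution with datum $a$. Then $u$ is smooth in $Q$, and there is $M<\infty$ such that*
$$\big\|t^{m+|\alpha|/2}\,\partial_t^m\partial_x^\alpha u\big\|_{L^{d+2}(Q)}\le M^{1+m+|\alpha|}\,m!\,\alpha!\tag{2}$$
*for every integer $m\ge0$ and every multi-index $\alpha$.*

The main theorem of Dong and Du [4, Theorem 2.1] asserts that the left side of (2) is finite when $T<\infty$.

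## 2. Earlier work and what is new

**Proofs that estimate derivatives.** For each number of spatial derivatives, Dong and Du construct a solution in a weighted space on a short time interval and identify it with $u$ by uniqueness. They obtain time derivatives by induction, using fractional Sobolev interpolation and product estimates. They then reach time $T$ by a Gronwall argument, which relies on previously known bounds for all derivatives of $u$ away from $t=0$.

Giga and Sawada [9] proved analytic-type bounds on spatial derivatives, pointwise in time. Related results are due to Miura and Sawada [15] and Germain, Pavlović and Staffilani [8] for small data in $BMO^{-1}$. Dong and Li [5] obtained optimal smoothing rates and spatial analyticity, also for fractional dissipation, by a fractional bootstrap. Dong and Zhang [6] proved time analyticity of bounded mild solutions. Wang, Gao and Xue [17] proved joint space-time analytic bounds in $L^q(\mathbb R^3)$, for short times or small $L^3$ data, by induction on the order of the derivative.

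**The parameter trick.** The shortest route to parabolic smoothing that I know is due to Masuda [14] and Angenent [1]: insert parameters into the solution and apply the implicit function theorem. Koch and Lamm [10, 11] used it in scale-invariant spaces. Kozono, Kunstmann and Shimizu [12] applied it to the Navier–Stokes equations through maximal regularity.

The usual family is $u(x+t\xi,\lambda t)$; see [11, §3]. It yields the weight $t^{m+|\alpha|}$, which is too weak at $t=0$. For a supremum norm, rescaling restores the correct weight. For the $L^{d+2}$ norm, rescaling bounds each dyadic time slab, but does not by itself make the bounds summable.

**What is new.** We use the family
$$u^z(x,t)=u(x+\sqrt t\,\xi,\ \lambda t),\qquad z=(\lambda,\xi),\tag{3}$$
which produces exactly the weights in (2). In the differential equation this shift creates the singular drift $\xi\cdot\nabla/(2\sqrt t)$. In the integral equation it only translates a Gaussian of width $\sqrt{t-s}$ by $(\sqrt t-\sqrt s)\xi$. That is harmless because
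$$0\le\sqrt t-\sqrt s\le\sqrt{t-s}\qquad(0\le s\le t).\tag{4}$$

The theorem thus reduces to the bilinear estimate *with no derivatives on $u$*. The proof treats space and time derivatives together, on the whole interval $(0,T)$. It uses no induction on derivatives, weighted spaces, interpolation or maximal regularity. It also uses no existence, uniqueness or regularity theorem for the Navier–Stokes equations.

To my knowledge this proof is new, as is the bound (2) for arbitrary solutions in $L^{d+2}(Q)$. For $T=\infty$, [4] assumes that $\|a\|_d$ is below a threshold depending on the number of derivatives.

Two further ingredients are classical. The bilinear estimate, which we reprove, goes back to Fabes, Jones and Rivière [7]. Inequality (4) plays a similar role in Gevrey-class proofs of spatial analyticity [2, 13].

**Tools.** Besides the inequalities of Hölder, Young and Cauchy and the Sobolev embedding, we use three textbook facts.

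* $\mathbb P$ commutes with translations and is bounded on $L^q(\mathbb R^d)$ for $1<q<\infty$ [16, Ch. II].
* (Hardy–Littlewood–Sobolev.) For $2<r<\infty$, convolution with $|t|^{-1+1/r}$ is bounded from $L^{r/2}(\mathbb R)$ to $L^r(\mathbb R)$ [16, Ch. V].
* (Implicit function theorem [3, §15].) Let $F$ be an $X$-valued holomorphic map near $(z_0,u)\in\mathbb C^{1+d}\times X$. Suppose that $F(z_0,u)=0$ and that $D_vF(z_0,u)$ is invertible. Then there are $\delta,\rho>0$ such that, for $z$ in the polydisc of radius $\delta$ about $z_0$, the map $F(z,\cdot)$ has exactly one zero $V(z)$ with $\|V(z)-u\|<\rho$. Moreover, $V$ is holomorphic.

## 3. Proof of the theorem

Let $D\subset\mathbb C\times\mathbb C^d$ be the open polydisc of radius $1/4$ about $z_0=(1,0)$. The formula for $\Gamma(x,t)$ is holomorphic in $x\in\mathbb C^d$ and $\operatorname{Re}t>0$, where $x\cdot x=\sum x_i^2$. For $z=(\lambda,\xi)\in D$ define
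$$U^z(t)=\Gamma\big(\cdot+\sqrt t\,\xi,\ (\lambda-\tfrac12)t\big)*U(t/2),$$
$$B^z(v,w)(t)=\lambda\int_0^t\partial_j\Gamma\big(\cdot+(\sqrt t-\sqrt s)\xi,\ \lambda(t-s)\big)*\mathbb P(v_jw)(s)\,ds,$$
$$F(z,v)=v-U^z+B^z(v,v).$$
Since $U^{z_0}=U$ and $B^{z_0}=B$, equation (1) says that $F(z_0,u)=0$.

### Step 1. The map $F:D\times X\to X$ is holomorphic.

There are constants $C,c>0$, depending only on $d$, such that
$$|\Gamma(x+\eta,\mu h)|+\sqrt h\,|\nabla\Gamma(x+\eta,\mu h)|\le g_h(x):=Ch^{-d/2}e^{-c|x|^2/h}\tag{5}$$
for $x\in\mathbb R^d$, $h>0$, and complex $\eta,\mu$ with $|\eta_i|\le\sqrt h$, $\operatorname{Re}\mu\ge\frac14$ and $|\mu|\le2$. Indeed, by scaling we may take $h=1$, and then
$$\operatorname{Re}\frac{(x+\eta)\cdot(x+\eta)}{4\mu}\ge\frac{|x|^2}{64}-C(1+|x|).$$

By (5) and (4), for all $z\in D$ the kernel of $U^z$ is bounded by $g_t$, and the kernels of $B^z$ are bounded by $2(t-s)^{-1/2}g_{t-s}$.

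We have $\|g_h\|_{p'}=Ch^{-d/(2p)}$ and $\frac12+\frac d{2p}=1-\frac1p$. Young's inequality $L^{p'}*L^{p/2}\subset L^p$ and the boundedness of $\mathbb P$ on $L^{p/2}$ therefore give
$$\|B^z(v,w)(t)\|_p\le C\int_0^t(t-s)^{-1+1/p}\,\|v(s)\|_p\|w(s)\|_p\,ds.$$
By the Hardy–Littlewood–Sobolev inequality,
$$\|B^z(v,w)\|\le K\|v\|\,\|w\|,\qquad K=K(d).\tag{6}$$
In particular $U=u+B(u,u)\in X$. Since $\|g_t\|_1$ is independent of $t$, we also have $\|U^z(t)\|_p\le C\|U(t/2)\|_p$, so
$$\|U^z\|\le C\|U\|.\tag{7}$$

Now expand the kernels in powers of $z-z_0$. By Cauchy's inequalities, the coefficient of $(z-z_0)^\gamma$ is bounded by $4^{|\gamma|}$ times the same majorant as the kernel. The proofs of (6) and (7) used only these majorants. Hence, by dominated convergence,
$$U^z=\sum_\gamma (z-z_0)^\gamma U_\gamma,\qquad B^z=\sum_\gamma(z-z_0)^\gamma B_\gamma,$$
where $\|U_\gamma\|\le C4^{|\gamma|}\|U\|$ and the bilinear maps $B_\gamma$ have norm at most $K4^{|\gamma|}$. Both series converge in norm, locally uniformly in $D$. Thus $F$ is holomorphic.

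### Step 2. The derivative $A=D_vF(z_0,u)$ is invertible.

We have $A=I+L$, where $Lw=B(u,w)+B(w,u)$. Choose $0=t_0<\dots<t_N=T$ so that $\|\chi_ku\|\le1/(4K)$ for each $k$, where $\chi_k$ is the indicator of the time interval $(t_{k-1},t_k)$. This is possible because $u\in X$, even if $T=\infty$.

Write $L$ as a block matrix with respect to $X=\bigoplus_{k=1}^N\chi_kX$. It is lower triangular, because $Lw(t)$ depends only on $w(s)$ for $s<t$. For $w\in\chi_kX$ we have
$$Lw=B(\chi_ku,w)+B(w,\chi_ku),$$
so by (6) the diagonal blocks of $L$ have norm at most $1/2$. Thus $A$ is a finite triangular matrix with invertible diagonal blocks, and is invertible.

The implicit function theorem now provides $\delta$, $\rho$ and the holomorphic map $V$.

### Step 3. The map $V$ extends the family (3).

Let $D_-$ be the set of real points of $D$ with $\lambda\le1$. For $z\in D_-$, formula (3) defines $u^z$ on $Q$, and $\|u^z\|\le\lambda^{-1/p}\|u\|$.

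Evaluate (1) at $(x+\sqrt t\,\xi,\lambda t)$. The linear term becomes $U^z(x,t)$, because $U(\lambda t)=\Gamma(\cdot,(\lambda-\frac12)t)*U(t/2)$. The bilinear term becomes
$$\int_0^{\lambda t}\!\!\int_{\mathbb R^d}\partial_j\Gamma(x+\sqrt t\,\xi-y',\ \lambda t-s')\ \mathbb P(u_ju)(y',s')\,dy'\,ds',$$
which converges absolutely for almost every $(x,t)$ by Step 1. Substitute $s'=\lambda s$ and $y'=y+\sqrt s\,\xi$. Since $\mathbb P$ commutes with translations, the result is $B^z(u^z,u^z)(x,t)$. Hence $F(z,u^z)=0$.

Moreover, $f^z\to f$ in $X$ as $z\to z_0$ in $D_-$, for every $f\in X$. This is clear for $f\in C_c^\infty(Q)$, and follows in general because the maps $f\mapsto f^z$ are uniformly bounded. The uniqueness in the implicit function theorem therefore gives
$$u^z=V(z)\qquad\text{for all }z\in D_-\text{ near }z_0.\tag{8}$$

### Step 4. Differentiate at $z_0$.

For every $f\in X$ the chain rule
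$$\partial_\lambda^m\partial_\xi^\alpha f^z\big|_{z=z_0}=t^{m+|\alpha|/2}\,\partial_t^m\partial_x^\alpha f\tag{9}$$
holds in the sense of distributions on $Q$, with one-sided derivatives in $\lambda$. To check this, take $\varphi\in C_c^\infty(Q)$, extended by zero, and write
$$\int_Q f^z\varphi=\int_Q f(y,s)\,\lambda^{-1}\varphi\big(y-\sqrt{s/\lambda}\,\xi,\ s/\lambda\big)\,dy\,ds.$$
The right side is smooth in real $z$ near $z_0$, and each of its derivatives at $z_0$ depends continuously on $f\in X$. Identity (9) is evident for $f\in C_c^\infty(Q)$, so it follows by density.

Combining (8) and (9), we obtain
$$t^{m+|\alpha|/2}\,\partial_t^m\partial_x^\alpha u=\partial_\lambda^m\partial_\xi^\alpha V(z_0)\in X .$$
By Cauchy's inequalities, the norm of the right side is at most $(\|u\|+\rho)\,\delta^{-m-|\alpha|}\,m!\,\alpha!$. This proves (2). All derivatives of $u$ lie in $L^p_{\rm loc}(Q)$, so $u$ is smooth by the Sobolev embedding. $\qquad\blacksquare$

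## 4. Complements

These remarks are not needed for the theorem.

**(a) The constant $M$ depends only on $d$ and an upper bound $R$ for $\|u\|$.** In Step 2 we may take $N\le1+(4KR)^p$, and $\|L\|\le2KR$. Forward substitution then gives $\|A^{-1}\|\le C(d,R)$.

By (1), (6) and (7), $F$ is bounded by $C(d,R)$ on $D\times\{\|v-u\|<1\}$. Cauchy's inequalities bound its first and second derivatives on the concentric set of half the size. Hence we can choose $\rho$ and then $\delta$, depending only on $d$ and $R$, so that
$$v\mapsto v-A^{-1}F(z,v)$$
is a $\frac12$-contraction of the ball $\|v-u\|\le\rho$ into itself for all $z$ in the polydisc of radius $\delta$. Its fixed point is a uniform limit of holomorphic iterates and agrees with $V(z)$ near $z_0$. The last estimate in Step 4 uses only $\|u\|$, $\rho$ and $\delta$. The size of the neighbourhood in (8) does not enter.

**(b) Joint analyticity.** For some $M_1=M_1(d,M)$,
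$$|\partial_t^m\partial_x^\alpha u(x,t)|\le M_1^{1+m+|\alpha|}\,m!\,\alpha!\;t^{-m-(|\alpha|+1)/2}\qquad\text{on }Q.$$
Both this bound and (2) are invariant under $u\mapsto\kappa u(\kappa x,\kappa^2t)$, so we may assume $t=1<T$. Since $p>d+1$, the space $W^{1,p}(\mathbb R^d\times(\frac12,1))$ embeds in $L^\infty$. Apply this embedding to $\partial_t^m\partial_x^\alpha u$ and use (2). In particular, $u$ is real analytic in $(x,t)$ on $Q$.

**(c) Other data and exponents.** The datum entered only through the semigroup property of $U$. So $a$ may be any tempered distribution for which (1) holds.

One may also take $X=L^r(0,T;L^q(\mathbb R^d))$, with $2/r+d/q=1$ and $d<q<\infty$, in both the hypothesis and the conclusion (2). In Step 1, use $L^{q'}*L^{q/2}\subset L^q$ and $\frac12+\frac d{2q}=1-\frac1r$. In Step 3, replace $\lambda^{-1/p}$ by $\lambda^{-1/r}$. The rest of the proof is unchanged.
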